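\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}{\mathbf{w}_0}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\Adm}{\mathcal{A}_i}

\title{On Lusztig moves and string cone inequalities:\\ a short proof through chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\linewidth}
{\small \textsc{Abstract :}
Zelikson proved that, for a reduced expression adapted to a quiver of type $A_n$, the vectors by which the crystal operators act in Lusztig's parametrization are exactly the Gleizer-Postnikov vectors defining the string cone. Genz, Koshevoy and Schumann later removed the hypothesis on the expression. We give a short elementary proof, valid for every reduced expression. A Gleizer-Postnikov path is replaced by a $\{0,1\}$-valued function on the chambers of the wiring diagram. A braid move affects a single value of this function, and the theorem reduces to one computation with Lusztig's rank two transition map.}
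\end{minipage}
\end{center}

\section{Introduction}

Let $U_q(\mathfrak n^+)$ be the positive part of the quantized enveloping algebra of type $A_n$, and $B(\infty)$ the crystal of its canonical basis \cite{Lusztig,Kashiwara}. A reduced expression $\w$ of the longest element of the Weyl group provides two systems of coordinates on $B(\infty)$. Lusztig's coordinates run over all tuples of nonnegative integers, and a crystal operator $\tilde e_i$ adds to a tuple a vector which depends on that tuple. We write $L_{\w}$ for the set of these vectors, the Lusztig moves. Kashiwara's string coordinates run over the integer points of a polyhedral cone \cite{Littelmann,BZ}. Gleizer and Postnikov \cite{GP} described this cone by inequalities whose coefficient vectors are read on certain paths in the wiring diagram of $\w$. We write $K^{GP}_{\w}$ for the set of these vectors.

Zelikson \cite[Theorem 2.4]{Zelikson} discovered that $K^{GP}_{\w}=L_{\w}$ when $\w$ is adapted to a quiver. The proof starts from Reineke's description of the crystal operators \cite{Reineke}, which comes from Hall algebras. It then matches antichains in the Auslander-Reiten quiver with paths, by means of hammocks, the Coxeter element and the Ringel form. Genz, Koshevoy and Schumann \cite{GKS} extended both Reineke's description and Zelikson's theorem to all reduced expressions in type $A_n$. Their Crossing Formula is obtained from the combinatorics of paths in rhombic tilings and of flips of such tilings.

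We give here a direct proof of $K^{GP}_{\w}=L_{\w}$ for every $\w$ (Main Theorem \ref{main}). It uses neither Reineke's theorem, nor the Crossing Formula, nor any result of \cite{Zelikson}. All we need from quantum groups is the pair of classical rules in Theorem \ref{rules}.

The method is to replace a path by the indicator function of the chambers it encloses. The rules obeyed by the path then become inequalities between neighbouring chambers, and its vector becomes linear in the function. A braid move replaces one chamber by another. Once the other values are fixed, the two values concerned range over two intervals of $\{0,1\}$, one lying above the other, and this is enough to follow $\tilde e_i$ through the move. There is no need to list the ways a path can traverse the move, or to choose the sequence of moves.

Several ingredients are known. The formula for $\tilde e_i$ which we prove on the way (Theorem \ref{formula}) is the Crossing Formula written in terms of chambers. The ordering of paths by the regions they enclose, and the plan of carrying such a formula through braid moves, are found in \cite{GKS}; maximizing linear forms over a poset goes back to \cite{Reineke}. Enclosed regions are also used to rewrite the string inequalities by Bossinger and Fourier \cite{BF} and by Cho, Kim, Lee and Park \cite{CKLP}. See \cite{LS} for a related approach through quivers with potential. The vector $\bk(\chi)$ below has the shape of the tropical Chamber Ansatz of \cite{BFZ}. Our contribution is the proof itself, that is, the use of the local inequalities \eqref{adm} and the resulting Lemma \ref{braid}.

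\section{Lusztig moves and Gleizer-Postnikov paths}

We follow the conventions of \cite{Zelikson}. Put $I=\{1,\dots,n\}$ and $\nu=n(n+1)/2$, and let $\w=s_{i_1}\cdots s_{i_\nu}$ be a reduced expression of the longest element $w_0$. The PBW monomials $E_{\beta_1}^{(t_1)}\cdots E_{\beta_\nu}^{(t_\nu)}$ attached to $\w$ specialize, in the crystal limit, to the elements of $B(\infty)$. This identifies $B(\infty)$ with $\NN^\nu$, and is \textbf{Lusztig's parametrization}. The set of \textbf{Lusztig moves} is
\[
L_{\w}=\{\,\tilde e_i\bt-\bt \mid i\in I,\ \bt\in\NN^\nu\,\}.
\]

\begin{theorem}[Lusztig \cite{Lusztig,LusztigBook}]\label{rules}\mbox{}
\begin{itemize}
\item[a)] If $i_1=i$, then $\tilde e_i\bt=\bt+(1,0,\dots,0)$.
\item[b)] A move $s_js_{j'}\to s_{j'}s_j$ with $|j-j'|>1$ exchanges the two corresponding coordinates of each element of $B(\infty)$. A move $s_js_{j+1}s_j\to s_{j+1}s_js_{j+1}$ replaces the three corresponding coordinates $(y_1,y_2,y_3)$ by $(y_1',y_2',y_3')$, where
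\begin{equation}\label{R}
y_2'=\min(y_1,y_3),\qquad y_1'+y_2'=y_2+y_3,\qquad y_2'+y_3'=y_1+y_2 .
\end{equation}
The other coordinates are unchanged.
\end{itemize}
\end{theorem}

Both statements are collected in \cite[section 2.3]{SST}, where the negative part is used and $\tilde e_i$ is called $f_i$. The map defined by \eqref{R} is an involution of $\ZZ^3$. Recall also that any two reduced expressions of $w_0$ are linked by a sequence of the moves in b) and their inverses \cite[Theorem 3.3.1]{BB}, and that each $s_i$ begins some reduced expression of $w_0$.

The \textbf{wiring diagram} of $\w$ consists of polygonal lines $L_1,\dots,L_{n+1}$ running from the left side of a vertical strip to its right side. Their left ends $l_1,\dots,l_{n+1}$ are numbered from the top. The $h$-th crossing from the left has \textbf{level} $i_h$: it exchanges the lines in positions $i_h$ and $i_h+1$ from the top. We index the coordinates of $\ZZ^\nu$ by the crossings, in this order. Two lines $L_a$, $L_b$ with $a<b$ cross exactly once, at a point $v_{ab}$. There $L_a$ joins the upper left to the lower right, and $L_b$ joins the lower left to the upper right.

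Given $i\in I$, orient $L_a$ backwards (from right to left) if $a\le i$, and forwards if $a>i$. We obtain a directed graph $G(\w,i)$, whose vertices are the crossings and the ends of the lines. A \textbf{GP-path of type $i$} is a directed path from $l_{i+1}$ to $l_i$ in this graph which avoids the following two \textbf{forbidden passages}, where $a<b$:
\begin{itemize}
\item[-] going straight through $v_{ab}$ along $L_b$, when both lines are oriented forwards;
\item[-] going straight through $v_{ab}$ along $L_a$, when both lines are oriented backwards.
\end{itemize}
Such a path $\pi$ defines $\bk_\pi\in\ZZ^\nu$. Its coordinate at $v_{ab}$ is $1$ if $\pi$ turns there from $L_b$ to $L_a$, is $-1$ if $\pi$ turns there from $L_a$ to $L_b$, and is $0$ otherwise. The set $K^{GP}_{\w}$ consists of the vectors $\bk_\pi$, for GP-paths of all types. By \cite{GP}, the inequalities $\bk_\pi\cdot\mathbf a\ge0$ define the string cone. This fact gives the theorem its meaning, but is not used in the proof.

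\begin{maintheorem}\label{main}
For every reduced expression $\w$ of type $A_n$, and in particular for every expression adapted to a quiver,
\[
K^{GP}_{\w}=L_{\w}.
\]
More precisely, for each $i\in I$, the vectors $\tilde e_i\bt-\bt$ with $\bt\in\NN^\nu$ are exactly the vectors $\bk_\pi$ of the GP-paths of type $i$.
\end{maintheorem}

\section{Paths and chambers}

Fix $i\in I$ from now on. The \textbf{chambers} are the connected components of the complement of the lines in the strip. Those which meet a side of the strip, including the top and bottom ones, are \textbf{border} chambers. The others are \textbf{inner}, and each of them lies between two consecutive crossings of the same level. Let $C_i$ be the border chamber between $l_i$ and $l_{i+1}$.

Let $\chi$ be a function on the chambers and $v$ a crossing. We write $\cN_v,\cW_v,\cE_v,\cS_v$ for the values of $\chi$ above, to the left of, to the right of, and below $v$, and drop the index when $v$ is understood. Define $\bk(\chi)\in\ZZ^\nu$ by
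\[
\bk(\chi)_v=\cW_v+\cE_v-\cN_v-\cS_v .
\]
We call $\chi$ \textbf{admissible} if it takes its values in $\{0,1\}$, equals $1$ on $C_i$ and $0$ on the other border chambers, and satisfies at each crossing $v_{ab}$, $a<b$,
\begin{equation}\label{adm}
\begin{array}{ll}
\cN\ge\cE\ge\cW\ge\cS & \text{if } i<a,\\[2pt]
\cW\ge\{\cN,\cS\}\ge\cE\quad & \text{if } a\le i<b,\\[2pt]
\cS\ge\cE\ge\cW\ge\cN & \text{if } b\le i.
\end{array}
\end{equation}
Braces in a chain of inequalities mean that both entries satisfy it. Let $\Adm(\w)$ be the set of admissible functions.

The following observation is due to Gleizer and Postnikov. We include a proof.

\begin{lemma}\label{acyclic}
The graph $G(\w,i)$ has no directed cycle.
\end{lemma}

\begin{proof}
A shortest directed cycle would be a simple closed polygon. At its leftmost vertex it arrives along a backward line $L_a$ and leaves along a forward line $L_b$. As $a<b$, it arrives from the lower right and leaves to the upper right, so it runs clockwise. At its rightmost vertex it arrives along a forward line, from the lower left, and leaves to the upper left, so it runs counterclockwise. This is absurd.
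\end{proof}

\begin{proposition}\label{bijection}
There is a bijection $\pi\mapsto\chi$ from the GP-paths of type $i$ onto $\Adm(\w)$, and it satisfies $\bk_\pi=\bk(\chi)$.
\end{proposition}

\begin{proof}
Consider functions $\chi$ with values in $\{0,1\}$ and with the prescribed border values. For an edge $e$, let $\partial\chi(e)$ be the value above $e$ minus the value below $e$ if $e$ is oriented forwards, and the opposite if $e$ is oriented backwards. We regard $\partial\chi$ as a flow. Whatever the orientations, at $v=v_{ab}$ one has
\begin{equation}\label{flow}
\text{inflow}-\text{outflow}=\bk(\chi)_v \ \text{ along } L_b,\qquad
\text{inflow}-\text{outflow}=-\bk(\chi)_v \ \text{ along } L_a .
\end{equation}
So the flow is conserved at every crossing. It equals $1$ on the edges at $l_{i+1}$ and $l_i$, and $0$ on the other edges reaching the border.

Suppose $\partial\chi\ge0$. By conservation, the edges with flow $1$ contain a directed path $\pi$ from $l_{i+1}$ to $l_i$. Any remaining ones would contain a directed cycle, so $\partial\chi$ is the indicator function of $\pi$. Conversely, a directed path $\pi$ from $l_{i+1}$ to $l_i$ is a simple arc, by Lemma \ref{acyclic}. Together with the segment $[l_i,l_{i+1}]$ it bounds a region, which lies on the left hand of $\pi$ and contains $C_i$ but no other border chamber. The indicator function $\chi$ of this region has flow $1$ on $\pi$ and $0$ elsewhere. Since $\partial\chi$ and the border values determine $\chi$, we have a bijection between directed paths from $l_{i+1}$ to $l_i$ and functions with $\partial\chi\ge0$.

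In the three cases of \eqref{adm}, the condition $\partial\chi\ge0$ around $v_{ab}$ reads respectively
\[
\cN\ge\{\cW,\cE\}\ge\cS,\qquad \cW\ge\{\cN,\cS\}\ge\cE,\qquad \cS\ge\{\cW,\cE\}\ge\cN .
\]
Thus \eqref{adm} only adds the condition $\cE\ge\cW$ in the first and third cases. In the first case it fails exactly when $\cN=\cW=1$ and $\cE=\cS=0$, that is, when $\pi$ goes straight along $L_b$. In the third case it fails exactly when $\cS=\cW=1$ and $\cE=\cN=0$, that is, when $\pi$ goes straight along $L_a$. These are the two forbidden passages. Finally, \eqref{flow} gives $\bk_\pi=\bk(\chi)$.
\end{proof}

\section{Braid moves and crystal operators}

For $\bt\in\NN^\nu$ and $\chi\in\Adm(\w)$, put
\[
F_{\bt}(\chi)=\sum_v t_v\,(\cW_v-\cE_v).
\]
The set $\Adm(\w)$ is closed under pointwise maximum $\vee$ and minimum $\wedge$, and by linearity
$F_{\bt}(\chi\vee\psi)+F_{\bt}(\chi\wedge\psi)=F_{\bt}(\chi)+F_{\bt}(\psi)$.
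So if $\chi$ and $\psi$ maximize $F_{\bt}$, then so does $\chi\vee\psi$. When $\Adm(\w)$ is not empty, $F_{\bt}$ therefore has a \textbf{greatest maximizer}, which we denote by $\chi_{\bt}$.

\begin{theorem}\label{formula}
The set $\Adm(\w)$ is not empty, and $\tilde e_i\bt=\bt+\bk(\chi_{\bt})$ for all $\bt\in\NN^\nu$.
\end{theorem}

The theorem will follow from the invariance of its right-hand side under braid moves.

\begin{lemma}\label{braid}
Let $\w'$ be obtained from $\w$ by a move $s_js_{j+1}s_j\to s_{j+1}s_js_{j+1}$, and let $R:\ZZ^\nu\to\ZZ^\nu$ be the map given by \eqref{R}. If one of the sets $\Adm(\w)$, $\Adm(\w')$ is not empty, then neither is, and for $\bt\in\NN^\nu$ and $\bt'=R(\bt)$ one has
\[
R\bigl(\bt+\bk(\chi_{\bt})\bigr)=\bt'+\bk(\chi_{\bt'}).
\]
Objects attached to $\bt'$ are computed in the diagram of $\w'$.
\end{lemma}

\begin{proof}
The two diagrams differ only in the portion shown in Figure 4.1, which involves three lines $L_a,L_b,L_c$ with $a<b<c$. The letters there denote values on chambers. The central chamber is inner, and touches only the three crossings shown. All other chambers are common to both diagrams.

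\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw (-0.3,2) node[left]{$L_a$}--(0.5,2)--(2.5,0)--(4.3,0);
\draw (-0.3,1) node[left]{$L_b$}--(0.5,1)--(1.5,2)--(2.5,2)--(3.5,1)--(4.3,1);
\draw (-0.3,0) node[left]{$L_c$}--(1.5,0)--(3.5,2)--(4.3,2);
\node at (2,2.35){$u$}; \node at (2,-0.3){$d$};
\node at (0.2,1.5){$p$}; \node at (2,1.4){$x$}; \node at (3.8,1.5){$q$};
\node at (0.8,0.5){$r$}; \node at (3.2,0.5){$s$};
\begin{scope}[xshift=7.2cm]
\draw (-0.3,2) node[left]{$L_a$}--(1.5,2)--(3.5,0)--(4.3,0);
\draw (-0.3,1) node[left]{$L_b$}--(0.5,1)--(1.5,0)--(2.5,0)--(3.5,1)--(4.3,1);
\draw (-0.3,0) node[left]{$L_c$}--(0.5,0)--(2.5,2)--(4.3,2);
\node at (2,2.3){$u$}; \node at (2,-0.35){$d$};
\node at (0.8,1.5){$p$}; \node at (3.2,1.5){$q$};
\node at (0.2,0.5){$r$}; \node at (2,0.6){$x'$}; \node at (3.8,0.5){$s$};
\end{scope}
\end{tikzpicture}

Figure 4.1 : the diagrams of $\w$ (left) and $\w'$ (right).
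\end{center}

\emph{Step 1: the two central values.}
From left to right, the quadruples $(\cN,\cW,\cE,\cS)$ are
\[
\begin{array}{llll}
\w : & v_{ab}:(u,p,x,r), & v_{ac}:(x,r,s,d), & v_{bc}:(u,x,q,s),\\[2pt]
\w' : & v_{bc}:(p,r,x',d), & v_{ac}:(u,p,q,x'), & v_{ab}:(q,x',s,d).
\end{array}
\]
Substitute them in \eqref{adm}. For each position of $i$, the conditions for $\w$ amount to the corresponding row of the table below with $x'$ erased, and the conditions for $\w'$ amount to the same row with $x$ erased.
\[
\begin{array}{l|l|ll}
i<a & q\ge x\ge\{p,s\}\ge x'\ge r & u\ge q, & r\ge d\\[2pt]
a\le i<b & p\ge x'\ge\{q,r\}\ge x\ge s & p\ge u\ge q, & r\ge d\ge s\\[2pt]
b\le i<c & r\ge x\ge\{p,s\}\ge x'\ge q & p\ge u\ge q, & r\ge d\ge s\\[2pt]
c\le i & s\ge x'\ge\{q,r\}\ge x\ge p & p\ge u, & d\ge s
\end{array}
\]
For instance, when $a\le i<b$ the substitution gives
\[
\begin{array}{llll}
\w : & p\ge\{u,r\}\ge x, & r\ge\{x,d\}\ge s, & u\ge q\ge x\ge s,\\[2pt]
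\w' : & p\ge x'\ge r\ge d, & p\ge\{u,x'\}\ge q, & x'\ge\{q,d\}\ge s.
\end{array}
\]

Call \textbf{frame} the restriction of an admissible function to the non-central chambers. In either diagram, a central value can be supplied exactly when the row holds with both $x$ and $x'$ erased. So the two diagrams have the same frames, which proves the first assertion.

For a given frame, the allowed values of $x$ and $x'$ form intervals $[x_-,x_+]$ and $[x'_-,x'_+]$ of $\{0,1\}$. In every row, since $\min+\max$ is the sum,
\begin{equation}\label{ends}
x_++x'_-=q+r,\qquad x_-+x'_+=p+s .
\end{equation}
Moreover one interval lies weakly above the other. Their lengths $\delta=x_+-x_-$ and $\delta'=x'_+-x'_-$ thus belong to $\{0,1\}$, and at least one of them is $0$.

\emph{Step 2: the best extension of a frame.}
Let $(y_1,y_2,y_3)$ and $(y_1',y_2',y_3')$ be the coordinates of $\bt$ and $\bt'$ at the three crossings, and put $m=\min(y_1,y_3)$. These crossings contribute to $F_{\bt}$ and $F_{\bt'}$ respectively
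\begin{equation}\label{local}
y_1(p-x)+y_2(r-s)+y_3(x-q),\qquad y_1'(r-x')+y_2'(p-q)+y_3'(x'-s).
\end{equation}
The coefficient of $x$ is $y_3-y_1$, and that of $x'$ is $y_3'-y_1'=y_1-y_3$. Fix a frame. In each diagram, its \textbf{best extension} is obtained by taking the greatest allowed central value which maximizes \eqref{local}. Put
\[
A=x+x'-q-r,\qquad B=x+x'-p-s .
\]
By \eqref{ends}, the best extensions are as follows.
\[
\begin{array}{c|c|c|c}
 & (x,x') & A & B\\ \hline
y_1<y_3 & (x_+,x'_-) & 0 & \delta-\delta'\\
y_1>y_3 & (x_-,x'_+) & \delta'-\delta & 0\\
y_1=y_3 & (x_+,x'_+) & \delta' & \delta
\end{array}
\]
As $y_1,y_3$ are integers, $|\delta-\delta'|\le1$ and $\min(\delta,\delta')=0$, we get in all cases
\begin{equation}\label{key}
(y_3-m)A=(y_1-m)B=0,\qquad \min(y_1+A,\;y_3+B)=m .
\end{equation}

By \eqref{R}, the first expression in \eqref{local} minus the second is $(y_3-m)A-(y_1-m)B$, which vanishes. Hence $F_{\bt}$ and $F_{\bt'}$ take the same value on the two best extensions of any frame. It follows that the maximizers of $F_{\bt}$ and those of $F_{\bt'}$ have the same set of frames. So $\chi_{\bt}$ and $\chi_{\bt'}$ share one frame, the greatest in this set, and they are its best extensions. In particular \eqref{key} holds for them.

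\emph{Step 3: the vectors.}
The vectors $\bk(\chi_{\bt})$ and $\bk(\chi_{\bt'})$ now agree away from the three crossings. At these crossings their coordinates are
\[
\begin{array}{lll}
k_1=p+x-u-r, & k_2=r+s-x-d, & k_3=x+q-u-s,\\[2pt]
k_1'=r+x'-p-d,\quad & k_2'=p+q-u-x',\quad & k_3'=x'+s-q-d .
\end{array}
\]
We read off $k_1'+k_2'=k_2+k_3$ and $k_2'+k_3'=k_1+k_2$. Also $k_1=k_2'+A$ and $k_3=k_2'+B$, so \eqref{key} gives
\[
\min(y_1+k_1,\;y_3+k_3)=m+k_2'=y_2'+k_2' .
\]
These are the three relations \eqref{R} between $\bt+\bk(\chi_{\bt})$ and $\bt'+\bk(\chi_{\bt'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Suppose first that $i_1=i$. The edges at $l_{i+1}$ and $l_i$ then meet at the first crossing $v$. By Lemma \ref{acyclic}, the only directed path from $l_{i+1}$ to $l_i$ is $l_{i+1}\to v\to l_i$. It is a GP-path, with vector $(1,0,\dots,0)$. The theorem holds for this expression by Proposition \ref{bijection} and Theorem \ref{rules} a).

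It remains to see that if two expressions differ by one move, the theorem holds for both or for neither. A move $s_js_{j'}\to s_{j'}s_j$ with $|j-j'|>1$ preserves the chambers, the crossings and their incidences. It only exchanges two coordinates, in $\bt$, in $\tilde e_i\bt$ and in $\bk(\chi)$ alike. For the other move, $R(\tilde e_i\bt)=\tilde e_i\bt'$ by Theorem \ref{rules} b). Since $R$ is a bijection of $\ZZ^\nu$ and of $\NN^\nu$, Lemma \ref{braid} gives the equivalence.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{main}]
By Theorem \ref{formula} and Proposition \ref{bijection}, each vector $\tilde e_i\bt-\bt$ is the vector of a GP-path of type $i$.

Conversely, let $\pi$ be such a path and $\chi$ its admissible function. Define $\bt$ on each level from left to right. Give the first crossing the value $\nu$. From one crossing to the next, add $1$ if $\chi$ equals $1$ on the chamber between them, and subtract $1$ otherwise. Then $\bt\in\NN^\nu$, and for $\psi\in\Adm(\w)$,
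\[
F_{\bt}(\psi)=\text{constant}+\sum_{C\text{ inner}}\bigl(2\chi(C)-1\bigr)\,\psi(C).
\]
The only maximizer is $\psi=\chi$. Therefore $\tilde e_i\bt-\bt=\bk(\chi)=\bk_\pi$.
\end{proof}

\noindent\textbf{Remark.} The argument depends on wiring diagrams. It does not address the conjecture made in \cite{Zelikson} for types $D$ and $E$.

\section{An $A_3$ example}

Take $\w=s_1s_3s_2s_1s_3s_2$ and $i=2$, the example treated with Auslander-Reiten quivers in \cite[section 3]{Zelikson}. There is one inner chamber on each level. Let $z_1,z_2,z_3$ be the values of $\chi$ on those of levels $1,2,3$. The conditions \eqref{adm} reduce to $\{z_1,z_3\}\ge z_2$, and
\begin{align*}
F_{\bt}(\chi)&=t_3+z_1(t_4-t_1)+z_2(t_6-t_3)+z_3(t_5-t_2),\\
\bk(\chi)&=(z_1-1,\ z_3-1,\ 1+z_2-z_1-z_3,\ z_1-z_2,\ z_3-z_2,\ z_2).
\end{align*}
There are five admissible functions, and they give the five moves found in that paper.
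\[
\begin{array}{c|l|l}
(z_1,z_2,z_3) & \text{Lusztig move} & \text{string inequality}\\ \hline
(0,0,0) & (-1,-1,1,0,0,0) & a_3\ge a_1+a_2\\
(1,0,0) & (0,-1,0,1,0,0) & a_4\ge a_2\\
(0,0,1) & (-1,0,0,0,1,0) & a_5\ge a_1\\
(1,0,1) & (0,0,-1,1,1,0) & a_4+a_5\ge a_3\\
(1,1,1) & (0,0,0,0,0,1) & a_6\ge0
\end{array}
\]

\end{document}
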